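\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\md}{md}
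\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Precise inversion of adjunction for foliations]
{Precise inversion of adjunction holds for foliations on smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove precise inversion of adjunction, along non-invariant normal
hypersurfaces, for foliations of any rank on smooth varieties of any dimension.
We also show that minimal log discrepancies of such foliations cannot increase
under specialization, and that they are Zariski lower semicontinuous for the
adjoint structures of a log canonical foliation. Moreover, if one member of a
family of foliations on smooth proper varieties has canonical singularities, then
so does a very general member. The proofs rest on a jet scheme formula for
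foliated discrepancies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a foliation on a normal complex variety $X$. Following McQuillan
\cite{McQ08}, one measures the singularities of $\cF$ by the discrepancies of its
canonical divisor $K_\cF$. It is often useful to consider the adjoint divisors
\[
tK_\cF+(1-t)K_X+\Delta,\qquad 0<t\le 1,
\]
as well, where $\Delta$ is an effective $\bR$-divisor (see
\cite{SS23,CHL24,Pap26}). Assume that this divisor is $\bR$-Cartier, and denote by
$a_t(E)$ its discrepancy along a prime divisor $E$ over $X$. Set $\iota(E)=1$ if
$E$ is invariant under the pulled back foliation and $\iota(E)=0$ otherwise. The
\emph{log discrepancy} of $E$ is $A_t(E):=a_t(E)+1-t\,\iota(E)$. The
\emph{minimal log discrepancy} and the \emph{minimal discrepancy} along a closed
subset $W\subsetneq X$ are
\[
\mld_t(W;X,\cF,\Delta):=\inf_{c_X(E)\subset W}A_t(E),\qquad
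\md_t(W;X,\cF,\Delta):=\inf_{c_X(E)\subset W}a_t(E).
\]
As usual, both are declared to be $-\infty$ if $A_t(E)<0$ for one of these
divisors; this is automatic when $\dim X\geq 2$. The case $t=1$ is that of the
foliated pair $(\cF,\Delta)$ itself.

For ordinary pairs, two basic problems on minimal log discrepancies are precise
inversion of adjunction, raised by Shokurov and Koll\'ar
\cite[Chapter 17]{Kol92}, and lower semicontinuity, raised by Ambro \cite{Amb99}.
The second is one of the two inputs in Shokurov's approach to termination of
flips \cite{Sho04}. Both were solved by Ein, Musta\c{t}\u{a} and Yasuda on smooth
varieties \cite{EMY03}, and by Ein and Musta\c{t}\u{a} on local complete
intersections \cite{EM04}. Precise inversion of adjunction can fail on more
singular varieties \cite{NS24}.

For foliations these problems are already difficult on a smooth variety. Reduction
of singularities is available on surfaces and threefolds \cite{Sei68,Can04,MP13},
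and the earlier work closest to ours is set in those dimensions. Minimal log
discrepancies of foliated surfaces are studied in \cite{LMX24}. Forms of inversion
of adjunction for log canonicity are proved in \cite{SS22} for corank one
foliations on threefolds, and in \cite{SSV25} for families of foliated surfaces.
To our knowledge, neither problem has been settled for foliations of arbitrary
rank and dimension.

Our first result solves the first problem on smooth varieties. Let $H\subset X$ be
a normal prime divisor which is not $\cF$-invariant. Then $\cF$ induces a foliation
$\cF_H$ on $H$, and $(K_\cF+H)|_H=K_{\cF_H}+\Diff$ for an effective divisor $\Diff$
(see \cite{CS25} and Section \ref{sec:forms}).

\begin{thm}\label{main:pia}
Let $\cF$ be a foliation on a smooth variety $X$, let $H$ be a normal prime divisor
which is not $\cF$-invariant, and let $\Delta$ be an effective $\bR$-divisor whose
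support does not contain $H$. Then for every $t\in(0,1]$ and every closed subset
$W\subsetneq H$,
\[
\mld_t(W;X,\cF,H+\Delta)=\mld_t(W;H,\cF_H,t\Diff+\Delta|_H).
\]
The same equality holds for $\md_t$.
\end{thm}

There is also a version in higher codimension (Theorem \ref{thm:pia}). It bounds
the singularities of a foliation by those of an ordinary pair on a transversal
(Corollary \ref{cor:transversal}). Our second result concerns semicontinuity.

\begin{thm}\label{main:lsc}
Let $\cF$ be a foliation on a smooth variety $X$, let $\Delta$ be an effective
$\bR$-divisor, and let $t\in(0,1]$. Consider the function
$x\mapsto\mld_t(x;X,\cF,\Delta)$ on $X(\bC)$.
\begin{enumerate}
\item Each of its sublevel sets $\{\mld_t\le c\}$ is a countable union of Zariski
closed subsets. In particular, its maximum on any subvariety is attained at the
very general point.
\item Suppose that $(X,\Delta)$ is klt, and that for some $t'\in(t,1]$ we have
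$A_{t'}(E)\geq0$ for all $E$. Then the function takes finitely many values and is
Zariski lower semicontinuous.
\end{enumerate}
The same statements hold for $\md_t$.
\end{thm}

For a log canonical foliation and $\Delta=0$, part (2) applies to every $t<1$. At
the endpoint $t=1$ we only obtain part (1), and we leave the following statement
open.

\begin{conj}
If $X$ is smooth and $(\cF,\Delta)$ is log canonical, then the function
$x\mapsto \mld_1(x;X,\cF,\Delta)$ is Zariski lower semicontinuous.
\end{conj}

Kawamata proved that canonical singularities of varieties are preserved under
deformation \cite{Kaw99}. For foliations, resonances prevent this property from
being open, even on $\bP^2$ (Example \ref{exa:resonance}). In rank one, the
characterization of canonical singularities by the linear part of a vector field
\cite{MP13} describes what happens. The version of Theorem \ref{main:lsc} for
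families (Theorem \ref{thm:family}) gives an analogue of Kawamata's theorem in
every rank.

\begin{thm}\label{main:can}
Let $\cX\to S$ be a smooth proper morphism of varieties with connected fibers. Let
$\omega$ be a relative $q$-form with values in a line bundle, such that each
$\omega_s$ defines a foliation $\cF_s$ on $\cX_s$ and vanishes only in codimension
at least two.
\begin{enumerate}
\item The set of $s\in S(\bC)$ for which $\cF_s$ is not canonical is a countable
union of Zariski closed subsets. Thus if one $\cF_s$ is canonical, so is a very
general one.
\item If every $\cF_s$ is log canonical and $0<t<1$, then the set of $s$ for which
$tK_{\cF_s}+(1-t)K_{\cX_s}$ has no negative discrepancy is Zariski open.
\end{enumerate}
\end{thm}

We follow the plan of \cite{EMY03,EM04}: express the minimal log discrepancy
through subvarieties of jet schemes, and then count dimensions. The obstacle is
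that a foliation is given by a differential form $\omega$, and the order of
$\omega$ along $E$ is not the order of contact of an arc with an ideal. It is,
however, the order to which $\omega$ vanishes on the \emph{tangent spaces} to the
family of arcs through $E$. We therefore consider subvarieties of jet schemes
whose tangent spaces contain a large subspace on which $\omega$ vanishes to high
order. This condition behaves well under cutting by equations. It is also closed
in families, because Grassmannians are proper.

These subspaces can be smaller than the ones that come from divisors, and then
$\omega$ may vanish on them to a higher order. Since $\omega$ is alternating, each
lost dimension raises the order by at most one. For $t\le1$ nothing is gained in
this way, and we obtain an exact formula (Theorem \ref{thm:formula}). We never
resolve the foliation. We do not use integrability either, so the results also
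apply to distributions.

\medskip

Section \ref{sec:prelim} restates the problem in terms of differential forms and
recalls some facts on jets and arcs. The jet scheme formula is proved in Section
\ref{sec:comparison}, and its terms are studied in families in Section
\ref{sec:families}. Section \ref{sec:proofs} contains the proofs of the theorems
above and some applications. Two elementary lemmas are deferred to Appendix
\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Varieties are integral and defined over $\bC$, and points are closed unless we say
otherwise. We write lci for ``local complete intersection''. If $X$ is a normal
lci variety and $E$ is a prime divisor over $X$, then $c_X(E)$ is the center of
$E$ and $A_X(E)$ is its usual log discrepancy. Locally, such an $X$ of dimension
$n$ is defined by $p$ equations $f=(f_1,\dots,f_p)$ in an open subset of
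$\bA^{n+p}$. The Jacobian ideal $\Jac_X$ is generated by the $p\times p$ minors of
$df$. By the adjunction formula, the image of $\Omega^n_X\to\cO_X(K_X)$ is
$\Jac_X\cdot\,\cO_X(K_X)$.

We fix $t\in(0,1]$ and $\theta\in\{0,1\}$ throughout. The value $\theta=0$ will
give the statements on $\mld_t$, and $\theta=1$ those on $\md_t$.

\subsection{Log discrepancies of differential forms}\label{sec:forms}

\begin{defn}
A \emph{triple} $(X,\omega,\fa)$ consists of
\begin{itemize}
\item a normal lci variety $X$ of dimension $n\geq1$;
\item a section $\omega$ of $\Omega^q_X\otimes\cN$ which is nonzero at the generic
point, where $q\geq1$ and $\cN$ is a line bundle;
\item a formal finite product $\fa=\prod_i\fa_i^{b_i}$ of nonzero ideals, with
$b_i\in\bR_{>0}$.
\end{itemize}
\end{defn}

We trivialize $\cN$ locally without further comment. Let $E$ be a prime divisor on
a normal variety $Y$ with a birational morphism $\pi\colon Y\to X$. Shrink $Y$
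around the generic point of $E$, so that it has \'etale coordinates
$y_1,\dots,y_n$ with $E=\{y_1=0\}$. We can write
\begin{equation}\label{eq:local}
\pi^*\omega=y_1^{o}\Big(\frac{dy_1}{y_1}\wedge\alpha+\beta\Big),
\end{equation}
where $\alpha$ and $\beta$ are forms in $dy_2,\dots,dy_n$ whose coefficients are
regular and do not all vanish on $E$. Set $\ord_E(\omega):=o$. Set $\iota(E):=1$ if
some coefficient of $\alpha$ does not vanish on $E$, and $\iota(E):=0$ otherwise.
Then $o$ is the vanishing order of $\pi^*\omega$ as a section of
$\Omega^q_Y(\log E)$, and $o-\iota(E)\geq0$ is its vanishing order as a section of
$\Omega_Y^q$. So both numbers are independent of the coordinates.

We call $Y$ a \emph{good chart} for $E$ if, in addition, the following hold. They
can be arranged by shrinking $Y$.
\begin{itemize}
\item The morphism $Y\setminus E\to X$ is an open immersion. In particular
$K_{Y/X}$ is supported on $E$.
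\item The ideal $\Jac_X\cdot\,\cO_Y$ is a power of $(y_1)$.
\item Some coefficient of $\alpha$ is a unit if $\iota(E)=1$, and some coefficient
of $\beta$ is a unit if $\iota(E)=0$.
\end{itemize}

Define
\[
A(E):=A_X(E)-t\ord_E(\omega)-\sum_i b_i\ord_E(\fa_i),
\]
and for a closed subset $W\subsetneq X$ put
\begin{equation}\label{eq:mu}
\mu(W;X,\omega,\fa):=\inf\{\,eA(E)+\theta t\,\iota(E)\;:\;
c_X(E)\subset W,\ e\in\bZ_{>0}\,\}.
\end{equation}
If $A(E)\geq0$ for all these $E$, it suffices to take $e=1$. Otherwise
$\mu=-\infty$. When $n\geq2$, taking $e=1$ suffices in this case as well. Indeed,
suppose that $A(E)<0$, translate $y_2$ so that it has a zero on $E$, and let $E_k$
be the divisor given by the weights $(k,1)$ on $(y_1,y_2)$ along a component of
$\{y_1=y_2=0\}$. Then $A_X(E_k)=kA_X(E)+1$ and
$\ord_{E_k}(\omega)\geq k\ord_E(\omega)$, so $A(E_k)\le kA(E)+1\to-\infty$.

Let us compare this with the introduction. Suppose that $\omega$ defines a
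foliation $\cF$ of corank $q$ at the generic point, and let $D$ be the divisor of
zeros of $\omega$. Then $K_\cF+D=K_X+\cN$. The divisor $E$ is invariant exactly
when $y_1^{\iota(E)-o}\pi^*\omega$ restricts to zero on $E$, that is, when
$\iota(E)=1$. Let $\fa$ correspond to a positive combination $\Delta$ of effective
Cartier divisors. Applying the formula for $K_\cF$ on both $X$ and $Y$, we find
that the discrepancy of $tK_\cF+(1-t)K_X+tD+\Delta$ along $E$ is
\[
A_X(E)-1-t\,(o-\iota(E))-\ord_E(\Delta)=A(E)+t\,\iota(E)-1.
\]
Hence $A(E)=A_t(E)$, and
\begin{equation}\label{eq:dictionary}
\mu(W;X,\omega,\fa)=
\begin{cases}
\mld_t(W;X,\cF,tD+\Delta)&\text{if }\theta=0,\\
\md_t(W;X,\cF,tD+\Delta)+1&\text{if }\theta=1.
\end{cases}
\end{equation}

On a smooth variety, every foliation of corank $q\ge1$ arises in this way, with
$\cN=\det(T_X/\cF)$ and $D=0$. (Corank zero is the case of ordinary pairs, treated
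in \cite{EMY03}, and we exclude it from now on.) If $H$ is a normal prime divisor
which is not invariant, then the pullback $\omega|_H$ defines $\cF_H$, and its
divisor of zeros is $\Diff$.

\subsection{Jets and arcs}
Let $R_N:=\bC[z]/(z^N)$. We denote by $J_NX$ the scheme of morphisms
$\Spec R_N\to X$, so that $J_1X=X$. The group $\bC^*$ acts on $J_NX$ by rescaling
$z$, and a closed subset is \emph{conical} if it is stable under this action.
Irreducible components of a conical set are conical. A conical set $V$ contains
the constant jet at every point of its image in $X$. This image is therefore
closed. We call it the \emph{center} of $V$ and denote it by $c_X(V)$. The same
remarks apply to the relative jet scheme $J_N(\cX/S)$ of a morphism $\cX\to S$.

The Zariski tangent space to $J_NX$ at $\gamma$ is $\Hom(\gamma^*\Omega_X,R_N)$.
The \emph{velocity} $\dot\gamma\in\Hom(\gamma^*\Omega_X,R_{N-1})$ sends $dg$ to
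$\frac{d}{dz}\gamma^*g$.

Now let $K\supset\bC$ be a field, and let $\gamma\colon\Spec K[[z]]\to X$ be an arc
whose generic point maps to the smooth locus of $X$. Then
\[
\Lambda_\gamma:=\Hom(\gamma^*\Omega_X,K[[z]])
\]
is a lattice in an $n$-dimensional $K((z))$-vector space, and it contains
$\dot\gamma$. For any lattice $L$ in this space, let $\ord_L(\omega)$ be the least
$z$-adic order of $\omega(\xi_1,\dots,\xi_q)$ for $\xi_1,\dots,\xi_q\in L$. We write
\[
L^\theta:=L+\theta K[[z]]\,\dot\gamma .
\]
A $\bC$-derivation $D$ of $K$ acts on $K[[z]]$ coefficientwise. It defines an
element $D\gamma\in\Lambda_\gamma$, which sends $dg$ to $D(\gamma^*g)$. See
\cite{dFD20} for a systematic treatment of such tangent vectors.

\begin{lem}\label{lem:lattice}
Let $(X,\omega,\fa)$ be a triple and let $\pi\colon Y\to X$ be a good chart for
$E$. Let $\tilde\gamma\colon\Spec K[[z]]\to Y$ be an arc along which $y_1$ has
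order $e\in\bZ_{>0}$. Put $\gamma=\pi\circ\tilde\gamma$ and
$\Lambda=\tilde\gamma^*T_Y(-\log E)$. Then
\begin{enumerate}
\item $\Lambda$ has colength $eA_X(E)+\ord_\gamma(\Jac_X)$ in $\Lambda_\gamma$;
\item $\ord_{\Lambda^\theta}(\omega)=e\ord_E(\omega)-\theta\,\iota(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A local generator of $\cO_X(K_X)$ has order $-\ord_\gamma(\Jac_X)$ on a basis
of $\Lambda_\gamma$. Its pullback to $Y$ is a unit times
$y_1^{A_X(E)}\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_n$, so it has order
$eA_X(E)$ on a basis of $\Lambda$.

(2) The lattice $\Lambda$ has the basis
$y_1\partial_1,\partial_2,\dots,\partial_n$, so the case $\theta=0$ follows from
\eqref{eq:local}. Let $\theta=1$. We have
$z\dot\gamma\equiv e\,y_1\partial_1$ modulo $z\Lambda$. Hence
$\dot\gamma,\partial_2,\dots,\partial_n$ is a basis of $\Lambda^1$. For subsets
$I,I'\subset\{2,\dots,n\}$ of sizes $q-1$ and $q$, we have
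\[
\omega(\dot\gamma,\partial_I)\in y_1^o\Big(\frac{e}{z}\,\alpha_I+K[[z]]\Big),
\qquad \omega(\partial_{I'})=y_1^o\,\beta_{I'} .
\]
If $\iota(E)=1$, some $\alpha_I$ is a unit and the least order is $eo-1$. If
$\iota(E)=0$, every $\alpha_I$ is divisible by $y_1$ and some $\beta_{I'}$ is a
unit, so the least order is $eo$.
\end{proof}

\section{Comparison of log discrepancies and null subvarieties}
\label{sec:comparison}

\subsection{Null subvarieties of jet schemes}

\begin{defn}
Let $(X,\omega,\fa)$ be a triple. Let $N,d,m$ be integers with $0\le m<N$.
\begin{enumerate}
\item[(a)] A $\bC$-linear subspace $T\subset T_\gamma J_NX$ is \emph{$m$-null} if
$\omega(\xi_1,\dots,\xi_q)=0$ in $R_m$ for all
$\xi_1,\dots,\xi_q\in T+\theta\,\bC\dot\gamma$. Here all vectors are reduced modulo
$z^m$.
\item[(b)] A closed subvariety $V\subset J_NX$ is \emph{$(d,m)$-null} if, for
general $\gamma\in V$, the space $T_\gamma V$ contains an $m$-null subspace of
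dimension at least $d$.
\item[(c)] Let $\ell=(\ell_i)$ be integers with $0\le\ell_i\le N$. A \emph{test of
type $\tau=(N,d,m,\ell)$} is a conical $(d,m)$-null subvariety $V\subset J_NX$
such that $\gamma^*\fa_i\subset(z^{\ell_i})$ for all $\gamma\in V$ and all $i$. Its
\emph{weight} is
\[
w(\tau):=nN-d-tm-\sum_ib_i\ell_i .
\]
\end{enumerate}
\end{defn}

In (b), we do not ask that the subspaces be tangent to algebraic subvarieties of
$V$. This freedom is used in Section \ref{sec:families}. We can now state the
formula on which the paper rests.

\begin{thm}\label{thm:formula}
Let $(X,\omega,\fa)$ be a triple and let $W\subsetneq X$ be closed. Then
$\mu(W;X,\omega,\fa)$ is the infimum of the weights of all tests with center
contained in $W$.
\end{thm}

The two inequalities are Propositions \ref{prop:totest} and \ref{prop:todiv} below.
We first show that nullity passes to subvarieties, including those contained in
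the singular locus.

\begin{lem}\label{lem:closed}
Let $\cX\to S$ be a morphism, and let $\omega$ be a relative $q$-form with values
in a line bundle. Let $P$ be a smooth variety, let $\phi\colon P\to J_N(\cX/S)$ be
a morphism, and let $\cT\subset T_P$ be a subbundle which is killed by the
differential of $P\to S$. Consider the set of $x\in P$ for which $\cT_x$ contains a
subspace $T$ with $\dim T\geq d$ and $d\phi(T)$ $m$-null. This set is closed.
\end{lem}

\begin{proof}
Subspaces of $m$-null spaces are $m$-null, so we may require
$\dim T=\max\{d,0\}$. The morphism $\phi$ corresponds to a morphism
$P\times\Spec R_N\to\cX$. Pull back $\omega$ and evaluate it on local sections of
$\cT$ and on $\theta\,\partial_z$. The coefficients of $1,z,\dots,z^{m-1}$ in the
result are regular functions on $P$. So the admissible subspaces $T$ form a closed
subset of a Grassmann bundle of $\cT$, and this bundle is proper over $P$.
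\end{proof}

\begin{lem}\label{lem:cut}
If $V\subset J_NX$ is $(d,m)$-null and $V'\subset V$ is a closed subvariety of
codimension at most $k$, then $V'$ is $(d-k,m)$-null.
\end{lem}

\begin{proof}
By induction we may assume that $k=1$ and that $V'$ is a divisor in $V$. Let $P$ be
the smooth locus of the normalization of $V$, and let $G\subset P$ be a prime
divisor dominating $V'$. By Lemma \ref{lem:closed} with $\cT=T_P$, every $T_xP$
contains a subspace $T$ of dimension at least $d$ with $m$-null image. For general
$x\in G$, the space $T\cap T_xG$ has dimension at least $d-1$. It maps injectively
to the tangent space of $V'$, since $G\to V'$ is generically \'etale.
\end{proof}

\subsection{From divisors to tests}
The test attached to a divisor is the familiar family of jets with given order of
contact (cf.\ \cite{ELM04}). On a singular variety we enlarge it by the Jacobian
correction of \cite{DL99,EM04}.

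\begin{prop}\label{prop:totest}
For every prime divisor $E$ over $X$ and every $e\in\bZ_{>0}$, there is a test with
center $c_X(E)$ and weight $eA(E)+\theta t\,\iota(E)$. Its type satisfies
\[
d=nN-eA_X(E),\qquad m=e\ord_E(\omega)-\theta\,\iota(E),\qquad
\ell_i=e\ord_E(\fa_i).
\]
If $X$ is smooth, $N$ can be any integer larger than $eA_X(E)$, $m$ and all the
$\ell_i$.
\end{prop}

\begin{proof}
Define $m$ and $\ell_i$ as in the statement, and set $j=e\ord_E(\Jac_X)$ and
$c=eA_X(E)+j$. Fix an integer $M$ larger than $e$, $c$, $j$, $m$ and all the
$\ell_i$. Let $Y$ be a good chart for $E$. The set $U\subset J_MY$ of jets along
which $y_1$ has order exactly $e$ is smooth, irreducible and $\bC^*$-stable. Let
$V_0\subset J_MX$ be the closure of its image.

Extend a point of $U$ to an arc $\tilde\gamma$, and use the notation of Lemma
\ref{lem:lattice}. The tangent space to $U$ at this point is the image of
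$\Lambda$. Since $\Lambda$ has colength $c<M$ in $\Lambda_\gamma$, it contains
$z^M\Lambda_\gamma$. Moreover, $\Lambda_\gamma/z^M\Lambda_\gamma$ injects into the
tangent space of $J_MX$. So the differential of $U\to J_MX$ has image
$\Lambda/z^M\Lambda_\gamma$. This space has dimension $nM-c$, and it is $m$-null by
Lemma \ref{lem:lattice}(2). By generic smoothness, $\dim V_0=nM-c$ and the general
tangent space of $V_0$ is $m$-null.

Put $N=M+j$, and write $X$ locally as $\{f=0\}\subset\bA^{n+p}$. The points of
$J_N\bA^{n+p}$ which agree with $\gamma$ modulo $z^M$ are the jets
$\gamma+z^M\xi$ with $\xi\in R_j^{n+p}$. As $2M\geq N$, such a jet lies in $J_NX$ if
and only if $df(\gamma)\xi=0$ in $R_j^p$. The elementary divisors of $df(\gamma)$
have orders adding up to $j$. Hence the solutions form a vector space of dimension
$nj+j$. It follows that the preimage of $V_0$ in $J_NX$ has a component $V$ which
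dominates $V_0$ and has dimension
\[
nM-c+nj+j=nN-eA_X(E).
\]
It is conical, has center $c_X(E)$, and satisfies the conditions on the $\fa_i$.
Its general tangent space maps into a general tangent space of $V_0$, and is
therefore $m$-null because $m<M$. Thus $V$ is a test of the stated type, and the
weight is as claimed. If $X$ is smooth, then $j=0$ and $N=M$.
\end{proof}

\subsection{From tests to divisors}

\begin{prop}\label{prop:todiv}
Let $V$ be a test of type $\tau=(N,d,m,\ell)$ with $c_X(V)\neq X$. Then there are a
prime divisor $E$ over $X$ with $c_X(E)\subset c_X(V)$ and an integer $e\geq1$ such
that
\[
eA(E)+\theta t\,\iota(E)\le w(\tau).
\]
If $X$ is smooth, we can take $c_X(E)=c_X(V)$.
\end{prop}

\begin{proof}
Fix $x\in c_X(V)$. After shrinking $X$ around $x$, we may assume that $X=\{f=0\}$
in an open subset of $\bA^{n+p}$, and that $\omega$ extends to this open set. Let
$j\le N$ be the order of $\Jac_X$ along the generic jet of $V$.

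\medskip\noindent\textbf{Step 1.} \emph{We may assume that}
\begin{equation}\label{eq:large}
N>2j,\qquad N-j>m,\qquad N-j\geq\ell_i\ \text{ for all }i.
\end{equation}

If $X$ is smooth then $j=0$, and we keep $V$ unchanged. In general, take a branch
at $x$ of a curve in $X$ which is not contained in the singular locus, and compose
its parametrization with $z\mapsto z^N$. We get an arc $\gamma_0$ on $X$ which is
constant modulo $z^N$ and has $j_0:=\ord_{\gamma_0}(\Jac_X)<\infty$. Its $N$-jet
lies in $V$, because $V$ is conical.

Let $N'=N+k$. The preimage $\widetilde V\cong V\times\bA^{(n+p)k}$ of $V$ in
$J_{N'}\bA^{n+p}$ is $(d+(n+p)k,m)$-null. The conical subset
$\widetilde V\cap J_{N'}X$ is cut out in $\widetilde V$ by $pk$ equations. Let $V'$
be a component of it which contains the $N'$-jet of $\gamma_0$. By Lemma
\ref{lem:cut}, $V'$ is a test of type $(N',d+nk,m,\ell)$. It has the same weight as
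$V$, its center lies in $c_X(V)$, and the order of $\Jac_X$ along its generic jet
is at most $j_0$. For $k\gg0$ it satisfies \eqref{eq:large}.

\medskip\noindent\textbf{Step 2.} \emph{We construct an arc and a lattice.}

Let $K_0$ be an algebraic closure of $\bC(V)$, and let $\gamma_N$ be the
tautological jet over $K_0$. The tangent space of $V$ at $\gamma_N$ is the space of
$\bC$-derivations $D$ of $K_0$, embedded by $D\mapsto D\gamma_N$. It contains an
$m$-null $K_0$-subspace $T$ of dimension at least $d$, since the closed subset of
the Grassmann bundle in the proof of Lemma \ref{lem:closed} dominates $V$.

Split the coordinates on $\bA^{n+p}$ as $(x',x'')\in\bA^n\times\bA^p$, in such a way
that $\det(\partial f/\partial x'')$ has order $j$ along $\gamma_N$. Represent the
coordinates of $\gamma_N$ by polynomials of degree less than $N$. Adjoin
independent variables to form $K=K_0(u_{ik}:1\le i\le n,\ k\geq N)$, and put
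\[
x_i'(z)=\gamma_N^*x_i'+\sum_{k\geq N}u_{ik}z^k .
\]
We have $f(x'(z),\gamma_N^*x'')\equiv0$ modulo $z^N$, and $N>2j$. By Hensel's lemma
there is $x''(z)\in K[[z]]^p$ with $f(x'(z),x''(z))=0$ and
$x''(z)\equiv\gamma_N^*x''$ modulo $z^{N-j}$. This defines an arc $\gamma$ on $X$
with
\begin{equation}\label{eq:congruence}
\gamma\equiv\gamma_N \pmod{z^{N-j}}.
\end{equation}
In particular $\ord_\gamma(\Jac_X)=j$, and the closed point of $\gamma$ maps to the
generic point of $c_X(V)$.

The series $x_i'(z)$ are algebraically independent over $\bC$. Indeed, if
$g(x'(z))=0$, then applying $\partial/\partial u_{iN}$ shows that each partial
derivative of $g$ also vanishes at $x'(z)$. Hence $\gamma$ is dominant.

By Cramer's rule, $dx'$ identifies $\Lambda_\gamma$ with $K[[z]]^n$. Let
$Q\subset\Lambda_\gamma$ be the $K$-vector space of all $D\gamma$, where $D$ runs
through the $\bC$-derivations of $K$ whose restriction to $K_0$ lies in
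$T\otimes_{K_0}K$. The values $Du_{ik}$ are arbitrary. So $Q$ contains
$z^N\Lambda_\gamma$, and $Q/z^N\Lambda_\gamma$ is the image of $T\otimes_{K_0} K$
under $dx'$. On the tangent space of $J_NX$ at $\gamma_N$, the kernel of $dx'$ is
the kernel of $\partial f/\partial x''$ acting on $(K_0[z]/(z^N))^p$, which has
dimension $j$. Therefore $Q$ has codimension at most $nN-d+j$ in $\Lambda_\gamma$.

Let $L$ be the $K[[z]]$-span of $Q$. By \eqref{eq:large} and
\eqref{eq:congruence}, we have $D\gamma\equiv D\gamma_N$ and
$\dot\gamma\equiv\dot\gamma_N$ modulo $z^m$. Since $T$ is $m$-null and $\omega$ is
$K[[z]]$-multilinear, we conclude that
\begin{equation}\label{eq:L}
\dim_K(\Lambda_\gamma/L)\le nN-d+j,\qquad \ord_{L^\theta}(\omega)\geq m .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{We find the divisor.}

We blow up the successive centers of $\gamma$, as in \cite{ELM04}. Let $X_0\to X$
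be a resolution of singularities. The dominant arc $\gamma$ lifts to an arc
$\gamma^{(0)}$ on $X_0$. Suppose that $\gamma^{(k)}$ is a lift to a smooth model
$X_k$, and let $Z_k\subsetneq X_k$ be the closure of the image of its closed point.
If $Z_k$ is not a divisor, remove the singular locus of $Z_k$ and blow up $Z_k$ to
get $X_{k+1}$ and a lift $\gamma^{(k+1)}$. The Jacobian of this blowup vanishes at
the closed point of $\gamma^{(k+1)}$, so the lattices $\Lambda_{\gamma^{(k)}}$
decrease strictly. They all contain $L$, because $D\gamma=D\gamma^{(k)}$. Hence the
process stops, and some $Z_k$ is a divisor $E$. By construction $c_X(E)=c_X(V)$.

The arc lifts to a good chart for $E$, with its closed point mapping to the generic
point of $E$. So $\ord_\gamma=e\ord_E$ for some $e\geq1$. By \eqref{eq:large} and
\eqref{eq:congruence}, $\ell_i\le e\ord_E(\fa_i)$. For every derivation $D$ of $K$,
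the series $D(\gamma^*y_1)$ is divisible by $z^e$. Thus $L$ is contained in the
lattice $\Lambda$ of Lemma \ref{lem:lattice}. Put $\delta=\dim_K(\Lambda/L)$. By
Lemma \ref{lem:lattice}(1) and \eqref{eq:L},
\[
eA_X(E)+\delta\le nN-d .
\]
The map $\Lambda/L\to\Lambda^\theta/L^\theta$ is surjective. So Lemma
\ref{lem:smith}, Lemma \ref{lem:lattice}(2) and \eqref{eq:L} give
\[
m\le\ord_{L^\theta}(\omega)\le e\ord_E(\omega)-\theta\,\iota(E)+\delta .
\]
Combining these inequalities, we get
\[
w(\tau)\geq eA(E)+\theta t\,\iota(E)+(1-t)\delta .
\]
Since $t\le1$, the proposition follows.
\end{proof}

\section{Tests in families}\label{sec:families}

A \emph{family of triples} consists of a flat morphism of varieties $\cX\to S$, a
relative $q$-form $\omega$ with values in a line bundle, and a formal product $\fa$
of ideals on $\cX$, such that every fiber $(\cX_s,\omega_s,\fa_s)$ is a triple of
dimension $n$. We fix such a family. We also fix a closed subset $\cW\subset\cX$
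which is proper over $S$ and contains no fiber. For a type $\tau=(N,d,m,\ell)$, let
\[
S_\tau:=\{\,s\in S(\bC)\;:\;\cX_s\text{ carries a test of type $\tau$ with center
in }\cW_s\,\}.
\]

\begin{thm}\label{thm:closed}
The set $S_\tau$ is Zariski closed.
\end{thm}

We begin with degenerations over a curve.

\begin{lem}\label{lem:limit}
Suppose that $S$ is a smooth curve, and let $\cV\subset J_N(\cX/S)$ be a closed
subvariety dominating $S$. Assume that the relative tangent space of $\cV\to S$ at
a general point contains an $m$-null subspace of dimension at least $d$. Then every
irreducible component of every fiber of $\cV\to S$ is $(d,m)$-null.
\end{lem}

\begin{proof}
Such a component $V$ is a divisor in $\cV$. Let $G$ be a prime divisor dominating
$V$ on the normalization of $\cV$. On a smooth neighborhood $P$ of the generic
point of $G$, a local parameter of $S$ pulls back to $uy^k$, where $u$ is a unit,
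$k\geq1$, and $y$ is an equation of $G$. After shrinking $P$, the form
$k\,dy+y\,du/u$ vanishes nowhere. Its kernel $\cT$ is the relative tangent bundle
away from $G$, and it restricts to $T_G$ along $G$. By Lemma \ref{lem:closed},
every fiber of $\cT$ contains a subspace of dimension at least $d$ with $m$-null
image. As $G\to V$ is generically \'etale, $V$ is $(d,m)$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Replace $S$ by an irreducible component of the closure of $S_\tau$. Then $S_\tau$
is dense, and we must show that it contains any given point $s_0$. We may assume
that $\dim S>0$.

Choose a test $V_s$ of type $\tau$ with center in $\cW_s$ for each $s\in S_\tau$.
These tests need not form a bounded family. Let $\cV\subset J_N(\cX/S)$ be an
irreducible component of the closure of $\bigcup_sV_s$ which dominates $S$. Each
$V_s$ is irreducible, so those contained in $\cV$ have dense union in $\cV$. Hence
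$\cV$ is conical, lies over $\cW$, and consists of jets with
$\gamma^*\fa_i\subset(z^{\ell_i})$.

Let $P\subset\cV$ be a dense open subset which is smooth, and smooth over $S$. If
$\gamma\in P$ is a general point of some $V_s\subset\cV$, then $T_\gamma V_s$ lies
in the fiber of $T_{P/S}$ at $\gamma$. Such points are dense in $P$. By Lemma
\ref{lem:closed}, every fiber of $T_{P/S}$ contains an $m$-null subspace of
dimension at least $d$.

The center of $\cV$ is a closed subset of $\cW$ which dominates $S$. As $\cW$ is
proper over $S$, the morphism $\cV\to S$ is surjective. Choose an irreducible curve
in $\cV$ through a point over $s_0$ and a point of $P$ not over $s_0$, and let $C$
be its normalization. Let $\cV'$ be an irreducible component of $\cV\times_SC$
containing the tautological section. It surjects onto $C$ and meets the smooth open
subset $P\times_SC$. So it satisfies the hypothesis of Lemma \ref{lem:limit}. Any
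component of its fiber over a point of $C$ above $s_0$ is then a test of type
$\tau$ with center in $\cW_{s_0}$.
\end{proof}

\section{Proofs and applications}\label{sec:proofs}

\subsection{Proofs}
We prove inversion of adjunction in any codimension.

\begin{thm}\label{thm:pia}
Let $(X,\omega,\fa)$ be a triple. Let $Z\subset X$ be a normal closed subvariety of
codimension $p\geq1$ whose ideal $\cI_Z$ is locally generated by $p$ elements.
Assume that $(Z,\omega|_Z,\fa|_Z)$ is a triple. Then for every closed subset
$W\subsetneq Z$,
\[
\mu(W;X,\omega,\fa\cdot\cI_Z^{\,p})=\mu(W;Z,\omega|_Z,\fa|_Z).
\]
\end{thm}

\begin{proof}
We compute both sides by Theorem \ref{thm:formula}. On $X$, we denote by $\ell_0$
the entry of a type which corresponds to $\cI_Z$.

A test on $Z$ of type $(N,d,m,\ell)$ is also a test on $X$, with $\ell_0=N$. Its two
weights agree, since $nN-pN=N\dim Z$. This proves the inequality ``$\le$''.

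Conversely, let $V$ be a test on $X$ of type $(N,d,m,(\ell_0,\ell))$ with center in
$W$. The conical set $V\cap J_NZ$ is nonempty, because it contains the constant
jets at the points of $c_X(V)$. It is locally cut out in $V$ by $p(N-\ell_0)$
equations. By Lemma \ref{lem:cut}, any of its components is a test on $Z$ of type
$(N,d-p(N-\ell_0),m,\ell)$ with center in $W$. The weight of this test is
\[
(n-p)N-d+p(N-\ell_0)-tm-\sum_ib_i\ell_i=nN-d-tm-p\ell_0-\sum_ib_i\ell_i,
\]
which is the weight of $V$. This proves the inequality ``$\geq$''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:pia}]
Apply Theorem \ref{thm:pia} with $Z=H$, and use \eqref{eq:dictionary} on $X$ and on
$H$.
\end{proof}

Theorems \ref{main:lsc} and \ref{main:can} both follow from the next statement.

\begin{thm}\label{thm:family}
Let $(\cX,\omega,\fa)\to S$ and $\cW$ be as in Section \ref{sec:families}. Put
$\mu(s)=\mu(\cW_s;\cX_s,\omega_s,\fa_s)$, and let $c\in\bR$.
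\begin{enumerate}
\item The sets $\{\mu<c\}$ and $\{\mu\le c\}$ are countable unions of Zariski closed
subsets of $S$.
\item Suppose that $\cX\to S$ is smooth. Suppose also that there is $\epsilon>0$
with $A(E)\geq\epsilon A_{\cX_s}(E)$ for all $s$ and all $E$ over $\cX_s$ with
center in $\cW_s$. Then these two sets are Zariski closed, and $\mu$ takes finitely
many values on them.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:formula}, the set $\{\mu<c\}$ is the union of the $S_\tau$
with $w(\tau)<c$. There are countably many types, and each $S_\tau$ is closed by
Theorem \ref{thm:closed}. For $\{\mu\le c\}=\bigcap_{k\geq1}\{\mu<c+1/k\}$ we apply
Lemma \ref{lem:countable}.

(2) Suppose that $\mu(s)\le c$. In \eqref{eq:mu} it suffices to take $e=1$ and
$0\le A(E)\le c+1$. For such $E$ we have
\[
t\ord_E(\omega_s)+\sum_ib_i\ord_E(\fa_{i,s})\le A_{\cX_s}(E)\le(c+1)/\epsilon .
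\]
So the tests given by Proposition \ref{prop:totest} can be chosen with types in a
finite set $\Sigma$, which does not depend on $s$. In particular the infimum is
attained: $\mu(s)=w(\tau)$ for some $\tau\in\Sigma$ with $s\in S_\tau$. On the other
hand, $\mu\le w(\tau)$ on $S_\tau$ by Theorem \ref{thm:formula}. Hence
$\{\mu\le c\}$ is the union of the $S_\tau$ with $\tau\in\Sigma$ and $w(\tau)\le c$.
The same holds with strict inequalities. We conclude by Theorem \ref{thm:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:lsc}]
Apply Theorem \ref{thm:family} to the constant family $X\times X\to X$, with $\cW$
the diagonal. Part (1) follows at once. Under the assumptions of (2),
\[
A_t(E)=\Big(1-\frac t{t'}\Big)A_{X,\Delta}(E)+\frac t{t'}A_{t'}(E)
\geq\Big(1-\frac t{t'}\Big)A_{X,\Delta}(E).
\]
Since $(X,\Delta)$ is klt, $(X,\lambda\Delta)$ is log canonical for some
$\lambda>1$, and then $A_{X,\Delta}\geq(1-1/\lambda)A_X$. So Theorem
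\ref{thm:family}(2) applies. Blowing up a point shows that $\mu\le n$ everywhere,
so $\mu$ takes finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:can}]
Let $\cW$ be the zero locus of $\omega$, and take $\theta=1$ and $\fa$ trivial. Let
$E$ be a divisor over $\cX_s$ whose center is not contained in $\cW_s$. Near the
generic point of the center, there is a regular form whose wedge product with
$\omega_s$ generates the canonical sheaf. Hence
$\ord_E(\omega_s)-\iota(E)\le A_{\cX_s}(E)-1$, and so $a_t(E)\geq0$. All other
divisors are exceptional, since $\cW_s$ has codimension at least two. By
\eqref{eq:dictionary}, the divisor $tK_{\cF_s}+(1-t)K_{\cX_s}$ therefore has a
negative discrepancy if and only if $\mu(s)<1$. For $t=1$ this says that $\cF_s$ is
not canonical, and (1) follows from Theorem \ref{thm:family}(1). If $\cF_s$ is log
canonical then $A_t\geq(1-t)A_{\cX_s}$, so (2) follows from Theorem
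\ref{thm:family}(2).
\end{proof}

\begin{exa}\label{exa:resonance}
The following classical family shows that countable unions cannot be avoided in
Theorems \ref{main:can}(1) and \ref{thm:family}(1). For $\lambda\neq0,1$, let
$\cF_\lambda$ be the foliation on $\bP^2$ generated by
$x\partial_x+\lambda y\partial_y$. It has three singular points. All are
diagonal, with ratios of eigenvalues $\lambda$, $1-\lambda$ and
$(\lambda-1)/\lambda$. Such a point is canonical exactly when its ratio is not in
$\bQ_{>0}$ \cite{McQ08}. Thus $\cF_\lambda$ is canonical if and only if
$\lambda\notin\bQ$.
\end{exa}

\subsection{Applications}
Restricting to a transversal gives a lower bound in terms of an ordinary pair.

\begin{cor}\label{cor:transversal}
Let $\cF$ be a foliation of rank $r\geq1$ and corank $q$ on a smooth variety $X$,
defined by a $q$-form $\omega$. Let $Z\subset X$ be a smooth subvariety of
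dimension $q$ with $\omega|_Z\neq0$, and let $D$ be the divisor of zeros of
$\omega|_Z$. Then for $x\in Z$ and $0<t<1$,
\[
\mld_t(x;X,\cF,0)\geq r+(1-t)\mld\Big(x;Z,\frac{t}{1-t}D\Big).
\]
\end{cor}

\begin{proof}
The form $\omega|_Z$ has top degree, so $\ord_E(\omega|_Z)=A_Z(E)+\ord_E(D)$ for
every $E$ over $Z$. By Theorem \ref{thm:pia} with $\theta=0$, we get
$\mu(x;X,\omega,\cI_Z^{\,r})=(1-t)\mld(x;Z,\frac t{1-t}D)$. It remains to note that
$\ord_E(\cI_Z)\geq1$ for every divisor $E$ over $X$ with center $x$.
\end{proof}

The singularities of a form are no worse than those of its initial part.

\begin{cor}
Let $\omega\neq0$ be a polynomial $q$-form on $\bA^n$. Give $x_i$ and $dx_i$ the
weight $w_i\in\bZ_{>0}$, and let $\omega_0$ be the part of $\omega$ of lowest
weight. Then $\mu(0;\bA^n,\omega,\cO)\geq\mu(0;\bA^n,\omega_0,\cO)$.
\end{cor}

\begin{proof}
Let $k$ be the weight of $\omega_0$, and let
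$\rho_s(x)=(s^{w_1}x_1,\dots,s^{w_n}x_n)$. The forms $s^{-k}\rho_s^*\omega$ define a
family over $\bA^1$ with special fiber $\omega_0$, and $\mu$ is constant on
$\bA^1\setminus\{0\}$. A countable union of closed subsets which contains
$\bA^1\setminus\{0\}$ is all of $\bA^1$. Now apply Theorem \ref{thm:family}(1).
\end{proof}

For ordinary pairs, lower semicontinuity is equivalent to an inequality between
minimal log discrepancies at generic points of subvarieties \cite{Amb99,EMY03}.
This inequality holds for foliations for every $t$, including $t=1$. For a
subvariety $Z\subsetneq X$, let $\mu(\eta_Z)$ denote the infimum in \eqref{eq:mu}
taken over the divisors with center exactly $Z$.

\begin{cor}
Let $(X,\omega,\fa)$ be a triple with $X$ smooth, and let
$Z'\subset Z\subsetneq X$ be closed subvarieties. Then
\[
\mu(\eta_{Z'})\le\mu(\eta_Z)+\dim Z-\dim Z'.
\]
\end{cor}

\begin{proof}
By Propositions \ref{prop:totest} and \ref{prop:todiv}, $\mu(\eta_Z)$ is the
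infimum of the weights of tests with center $Z$, and likewise for $Z'$. Let $V$ be
a test with center $Z$. The fibers of $V\to Z$ are nonempty, and all their
components have dimension at least $\dim V-\dim Z$. So the preimage of $Z'$ has a
component with center $Z'$ and with codimension at most $\dim Z-\dim Z'$ in $V$. We
conclude by Lemma \ref{lem:cut}.
\end{proof}

\appendix

\section{Two elementary lemmas}\label{app}

\begin{lem}\label{lem:smith}
Let $L\subset\Lambda$ be $K[[z]]$-lattices in $K((z))^n$, and let $\omega$ be a
nonzero alternating $q$-form on $K((z))^n$. Then
$\ord_L(\omega)\le\ord_\Lambda(\omega)+\dim_K(\Lambda/L)$.
\end{lem}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_n$ of $\Lambda$ such that
$z^{k_1}\xi_1,\dots,z^{k_n}\xi_n$ is a basis of $L$. Then $k_i\geq0$ and
$\sum_ik_i=\dim_K(\Lambda/L)$. Since $\omega$ is alternating,
$\ord_\Lambda(\omega)$ is attained on $q$ distinct basis vectors
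$\xi_{i_1},\dots,\xi_{i_q}$. On the corresponding basis vectors of $L$, the order is
larger by $k_{i_1}+\dots+k_{i_q}\le\sum_ik_i$.
\end{proof}

\begin{lem}\label{lem:countable}
Let $S$ be a variety, and let $(F_i)$ be a family of subsets of $S$, each of which
is a countable union of closed subsets. Then $\bigcap_iF_i$ is a countable union of
closed subsets.
\end{lem}

\begin{proof}
We argue by induction on $\dim S$. If every $F_i$ equals $S$, there is nothing to
prove. Otherwise the intersection lies in a countable union of proper closed
subvarieties, and the induction hypothesis applies to each of them.
\end{proof}

\end{document}
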